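# Multi-Agent Contracts with Complementarities: Bundle Size Determines Approximability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal contracts for teams of agents with binary actions whose efforts may be complements. Constant-factor approximations are known for submodular and XOS rewards, while supermodular and ultra rewards admit none. We connect these extremes through the *bundle size* $\Delta$ of the reward function, the largest number of agents who can be worth hiring together when no part of them is. Bundle size $1$ is exactly submodularity.

For every fixed $\Delta$, we give a polynomial-time $(\Delta+6)$-approximation using value queries. We show that no algorithm making subexponentially many value and demand queries beats $\Delta$. This yields a dichotomy for demand types, and constant-factor approximations for gross substitutes and complements and for $\Delta$-substitutes. The degree of our polynomial is exponential in $\mathrm{poly}(\Delta)$, and we prove that it must be exponential in $\Delta$. Finally, for maxima of functions of bundle size $\Delta$, a class that extends XOS, the best ratio with demand queries is again a constant, but it grows exponentially with $\Delta$.

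## 1 Introduction

In the multi-agent binary-action model of Dütting et al. [DEFK23], which goes back to Babaioff, Feldman, and Nisan [BFN06], a principal pays $n$ agents for the success of a project. Each agent privately decides whether to work. If the team $S$ works, the project succeeds with probability $f(S)$. An agent with cost $c_i$ must be promised a share $c_i/f_i(S)$ of the reward, where $f_i(S)$ is his marginal contribution. The principal seeks the team that leaves her the largest expected profit.

The problem is well understood when agents are substitutes. Submodular and XOS rewards admit constant-factor approximations [DEFK23]. Feldman, Schlesinger, and Shani [FSS26] recently mapped the finer landscape inside gross substitutes.

Yet a main reason to form a team is that its members need one another, and here the general results are negative. Supermodular rewards admit no constant-factor approximation unless $\mathsf P=\mathsf{NP}$ [DDPP24]. Ultra rewards admit no $2^{o(n)}$-approximation with polynomially many queries [FSS26]. The latter result led its authors to single out submodularity as a crucial ingredient of approximability.

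These results leave a basic question open. Does any complementarity destroy approximability? If not, how much can be tolerated, and at what cost? We answer both questions.

### 1.1 Our Results

**Rewards of bounded bundle size.** Call a group of agents a *bundle* if, next to some existing team and at some wages, hiring the whole group breaks even while hiring any nonempty proper part loses money. The *bundle size* of $f$ is the size of its largest bundle. Projects carried out by pairs of agents have bundle size at most $2$. The hard ultra functions of [FSS26] have bundles of size about $n/2$.

**Main Theorem 1** (Approximation threshold; Theorems 3.1 and 4.2). *For every fixed $\Delta$, rewards of bundle size at most $\Delta$ admit a deterministic polynomial-time $(\Delta+6)$-approximation with value queries. For $\Delta\ge2$, no randomized algorithm making $2^{o(n)}$ value and demand queries achieves a constant ratio below $\Delta$.*

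To our knowledge, this is the first constant-factor guarantee for an oracle class of rewards that are not subadditive.

The main difficulty is that complementary agents can take almost the entire reward between them. The principal's profit is then a tiny difference of large numbers, and it may depend on many minor agents who raise the marginals of the major ones. We show that all but a bounded number of the agents can be removed, at a controlled loss in reward and almost no increase in total payment. The removed agents are handled separately by a greedy algorithm.

**Demand types.** A demand type [BK19] describes a class of functions by the ways in which demand can change as prices move. Bundle size determines which demand types are approximable.

**Main Theorem 2** (Dichotomy; Theorem 4.3). *Consider an anonymous demand type whose permitted bundle sizes are closed downward. If these sizes are bounded, the optimal contract problem admits a constant-factor approximation. Otherwise, polynomially many queries cannot achieve a $2^{o(n)}$-approximation.*

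**Running time.** Our algorithm enumerates all teams of size $2^{\mathrm{poly}(\Delta)}$. An exponential degree is necessary, even for much weaker guarantees.

**Main Theorem 3** (The degree is exponential; Theorem 4.5). *For fixed $\Delta\ge 3$, every algorithm with ratio at most $(5/4)^\Delta/100$ on rewards of bundle size at most $\Delta$ makes $\Omega(n^{(6/5)^\Delta})$ queries.*

The enumeration is needed only when some agent receives a large share. If all optimal shares are at most $1/\mathrm{poly}(\Delta)$, time $n^{\Delta+O(1)}$ suffices.

**Beyond XOS.** XOS functions are the maxima of submodular functions. Call a maximum of functions of bundle size at most $\Delta$ a *$\Delta$-XOS* function. Taking maxima preserves constant-factor approximability, but changes the dependence on $\Delta$ from linear to exponential.

**Main Theorem 4** ($\Delta$-XOS rewards; Theorem 5.1). *For every fixed $\Delta\ge2$, the best ratio achievable in polynomial time for $\Delta$-XOS rewards, with value and demand queries, lies between $2^{\Omega(\Delta)}$ and $2^{\mathrm{poly}(\Delta)}$.*

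We do not determine the additive constant in Main Theorem 1, or the exact exponents in Main Theorems 3 and 4. For $\Delta=1$, [FSS26] obtain a better constant than ours.

### 1.2 Related Work

**Multi-agent contracts.** We take three ideas from [DEFK23]: prices proportional to $\sqrt{c_i}$, shrinking a team by removing agents with low marginals, and separating expensive agents from cheap ones. Our lower bounds extend the device in [FSS26] of lowering the reward on a hidden set. For subadditive rewards, the tight ratio with demand queries is $\Theta(\sqrt n)$ [DEFK23, EFMS26]. Earlier positive results with complementarities concern explicit network technologies [BFN06, EF12], or additive error on graphs [DDPP24].

**Demand types.** Baldwin et al. [BDFS26] brought demand types to single-agent contracts. They study, among others, gross substitutes and complements (GSC) [SY06], its extension GSC+, and the $\Delta$-substitutes of Nguyen and Vohra [NV24]. All have bounded bundle size, so our results give multi-agent guarantees for them.

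**Measures of complementarity.** Other hierarchies include supermodular degree [FI13] and maxima over positive hypergraphs [FFI+15]. The second level of the latter already contains the hard graph functions of [DDPP24]. Bundle size is incomparable with supermodular degree, and our results do not cover that hierarchy.

## 2 Model and Preliminaries

**Model.** Let $A=[n]$. A reward function $f:2^A\to[0,1]$ is monotone with $f(\emptyset)=0$, and agent $i$ has cost $c_i\ge0$. Write $f_i(S)=f(S)-f(S-i)$. By [DEFK23], the total share needed to incentivize $S$ and the principal's resulting utility are
$$\mathrm{pay}(S)=\sum_{i\in S}\frac{c_i}{f_i(S)},\qquad g(S)=(1-\mathrm{pay}(S))f(S).$$
Here $0/0=0$, and $g(S)=-\infty$ if an agent of positive cost has zero marginal. Let $\mathrm{OPT}=\max_S g(S)$. A $\gamma$-approximation returns a team of expected utility at least $\mathrm{OPT}/\gamma$.

A value query returns $f(S)$. A demand query with prices $p$ returns a maximizer of $f(S)-p(S)$, where $p(S)=\sum_{i\in S}p_i$. We write $a_i=\sqrt{c_i}$ and $[B,T]=\{S:B\subseteq S\subseteq T\}$. Running times count arithmetic operations, including square roots.

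**Definition 2.1** (Bundle size). A nonempty set $X\subseteq A\setminus B$ is a *bundle at $B$* if, for some $p\in\mathbb R^A$, the only maximizers of $f-p$ on $[B,B\cup X]$ are $B$ and $B\cup X$. The *bundle size* of $f$ is the largest size of a bundle.

If $X$ is a bundle at $B$, then every nonempty $Y\subsetneq X$ satisfies
$$f(B\cup Y)+f(B\cup(X\setminus Y))<f(B)+f(B\cup X).\tag{1}$$
For $|X|=2$, this inequality is also sufficient.

**Examples.**

- Bundle size $1$ is equivalent to submodularity, by (1).
- Let $f(S)$ be the maximum weight of a matching in the subgraph induced by $S$ in a given graph. Its bundle size is at most $2$. Indeed, for $|X|\ge3$, exchanging the optimal matchings of $B$ and $B\cup X$ along the alternating path from a vertex of $X$ violates (1).
- Split the agents into groups $A_j$ of size at most $\Delta$, each with an arbitrary reward function $f^j$. Then $1-\prod_j(1-f^j(S\cap A_j))$ has bundle size at most $\Delta$, since splitting $X$ between groups violates (1).
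- The maximum weight of disjoint sets inside $S$, chosen from a weighted family of sets of size at most $\Delta$, is $\Delta$-XOS.

**Demand types.** An *anonymous demand type* is a symmetric set $\mathcal V$ of pairs of nonnegative integers. A function has type $\mathcal V$ if $(|S\setminus S'|,|S'\setminus S|)\in\mathcal V$ whenever $S,S'$ are the only two maximizers of $f-p$ for some $p\in\mathbb R^A$.

A bundle $X$ at $B$ gives the pair $(|X|,0)$: assign price $-2$ inside $B$ and price $2$ outside $B\cup X$. We therefore call $x$ a *permitted bundle size* if $(x,0)\in\mathcal V$.

## 3 A $(\Delta+6)$-Approximation

**Theorem 3.1.** *For rewards of bundle size at most $\Delta$, there is a deterministic $(\Delta+6)$-approximation that uses value queries and runs in time $n^{2^{\mathrm{poly}(\Delta)}}$.*

We first derive an approximate form of submodularity. We then split an optimal team into a bounded number of agents and a set $D$ of agents with small shares. A greedy algorithm competes with $D$, and a team of bounded size competes with the rest.

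### 3.1 Consequences of Bounded Bundle Size

In this subsection $f$ has bundle size at most $\Delta$, and $u=f-p$ for an arbitrary $p\in\mathbb R^A$.

**Lemma 3.2** (Small moves). *If $X\subseteq A\setminus S$ is inclusion-minimal with $u(S\cup X)>u(S)$, then $|X|\le\Delta$. The same holds if $X\subseteq S$ is inclusion-minimal with $u(S\setminus X)>u(S)$.*

*Proof.* In the first case, raise each price in $X$ by $(u(S\cup X)-u(S))/|X|$. Now $S$ and $S\cup X$ tie, and every set strictly between them is worse. So $X$ is a bundle at $S$. In the second case, lower each price in $X$ by $(u(S\setminus X)-u(S))/|X|$. Then $X$ is a bundle at $S\setminus X$. ∎

**Lemma 3.3** (Few helpers). *Let $K\subseteq T$, and suppose that $B$ maximizes $u$ on $[B,T\setminus K]$. Then every inclusion-minimal maximizer $T'$ of $u$ on $[B\cup K,T]$ satisfies $|T'\setminus(B\cup K)|\le(\Delta-1)|K|$.*

*Proof.* First let $K=\{i\}$, and write $T'=B\cup\{i\}\cup X$. Changing $p_i$ does not affect the maximizers on $[B+i,T]$. Choose $p_i$ so that $u(T')$ exceeds $u(B)$ by a sufficiently small positive amount. Then $X+i$ is an inclusion-minimal improvement of $B$, so $|X|\le\Delta-1$ by Lemma 3.2.

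For general $K$, start with the ground set $T'\setminus K$ and add the agents of $K$ to it one at a time. At each step, apply the first case to the current set, starting from $B$. We end with a set $B'\supseteq B\cup K$ that maximizes $u$ on $[B',T']$ and has at most $(\Delta-1)|K|$ agents outside $B\cup K$. Since $u(B')\ge u(T')$, minimality gives $B'=T'$. ∎

**Lemma 3.4** (Approximate submodularity). *For $K\subseteq T$, $S\subseteq T\setminus K$, and $\tau>0$,*
$$f(T)-f(T\setminus K)\le\max_{X\subseteq T\setminus(S\cup K)}\big[f(S\cup K\cup X)-\tau|X|\big]-f(S)+(\Delta-1)|K|\tau.$$

*Proof.* For $B\subseteq T\setminus K$ and $s\ge0$, let
$$\theta(B,s)=\max_{X\subseteq T\setminus(B\cup K)}\big[f(B\cup K\cup X)-s|X|\big]-f(B).$$
Call $(B,s)$ *stable* if $B$ maximizes $f(\cdot)-s|\cdot|$ on $[B,T\setminus K]$. We use two facts.

1. If $B\subseteq B'$ and $f(B')-s|B'|\ge f(B)-s|B|$, then $\theta(B',s)\le\theta(B,s)$. To see this, add $B'\setminus B$ to the maximizer $X$ for $B'$.
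2. If $(B,s')$ is stable and $s'\le s$, then $\theta(B,s')\le\theta(B,s)+(\Delta-1)|K|(s-s')$. This holds because, by Lemma 3.3, some maximizer at $s'$ has $|X|\le(\Delta-1)|K|$.

Start at $(B,\tau)$, where $B$ maximizes $f(\cdot)-\tau|\cdot|$ on $[S,T\setminus K]$. This pair is stable, and $\theta(B,\tau)\le\theta(S,\tau)$ by Fact 1.

Given a stable pair $(B,s)$ with $B\ne T\setminus K$, choose $B'$ with $B\subsetneq B'\subseteq T\setminus K$ maximizing $s'=(f(B')-f(B))/|B'\setminus B|$. Then $0\le s'\le s$, and both $(B,s')$ and $(B',s')$ are stable. Move to $(B',s')$. By the two facts, $\theta$ increases by at most $(\Delta-1)|K|(s-s')$.

The process ends at $B=T\setminus K$, where $\theta=f(T)-f(T\setminus K)$. The total increase is at most $(\Delta-1)|K|\tau$. ∎

### 3.2 Agents with Small Shares

Fix an optimal team $T$, and assume that $\mathrm{OPT}>0$. For $i\in T$, let $m_i=f_i(T)$ and $\alpha_i=c_i/m_i$. Let $t=\sum_{i\in T}\alpha_i$ and $V=f(T)$, so that $\mathrm{OPT}=(1-t)V$. Set
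$$\varepsilon=\frac1{2\Delta+12},\qquad\eta=\frac{\varepsilon^2}{12\Delta^4},\qquad\kappa=\frac\Delta\eta.$$

We state the next lemma for a general function $h$, for reuse in Section 5. In this section, $h=f$.

**Lemma 3.5** (Splitting the optimum). *Let $h$ be a reward function of bundle size at most $\Delta$, with $h_i(T)\ge m_i$ for all $i\in T$. There is $D\subseteq T$ such that $|T\setminus D|\le\kappa$, every $i\in D$ has $\alpha_i\le\eta$, and $\sum_{i\in D}m_i\le\Delta\,h(D)$.*

*Proof.* For nonempty $X\subseteq T$ with $|X|\le\Delta$, monotonicity gives
$$h(T)-h(T\setminus X)\ge\max_{i\in X}m_i\ge\sum_{i\in X}m_i/\Delta.$$
By Lemma 3.2, $T$ is optimal among its subsets at prices $m_i/\Delta$. It is therefore uniquely optimal at prices $p_i=m_i/\Delta-\delta$, for any $\delta>0$.

Let $G=\{i\in T:\alpha_i>\eta\}$, so $|G|\le1/\eta$. Let $D$ maximize $h-p$ on the subsets of $T\setminus G$. Lemma 3.3 gives $|T\setminus D|\le\Delta|G|\le\kappa$. Finally, $h(D)\ge p(D)$. As there are finitely many sets, this implies the last claim once $\delta$ is small enough. ∎

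Fix such a set $D$ and let $\ell=f(D)$.

**Algorithm 1.** Return the best of the following teams. A ratio with denominator $0$ is treated as $+\infty$.

1. *Enumeration.* All teams of at most $k$ agents, where $k=k(\Delta)$ is set in Section 3.4.
2. *Growing.* For each $j\in A$, let $L=\{i:c_i\le c_j\}$ and start from $S=\emptyset$. Until $S=L$, add the set $X\subseteq L\setminus S$ with $1\le|X|\le\Delta$ that maximizes $(f(S\cup X)-f(S))/a(X)$. Record every team.
3. *Peeling.* Start from each team $S$ recorded while growing. Until $a(S)=0$, remove the set $X\subseteq S$ with $1\le|X|\le\Delta$ that minimizes $(f(S)-f(S\setminus X))/a(X)$. Record every team.

Let $U\ge0$ be the utility of the output.

**Lemma 3.6** (Peeling). *Let $0\le\sigma<\lambda$. Suppose that $f(S)\ge\max\{4\lambda^2,2\lambda a(S)\}$ and that $\Delta a_i\le\sigma$ for all $i\in S$. Then peeling $S$ produces a team of utility at least $\lambda(\lambda-\sigma)$.*

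*Proof.* Let $S=S_0\supset\dots\supset S_r$ be the peeled teams, and let $\rho_j$ be the minimum ratio at $S_j$. Put $\rho_{-1}=0$ and $\rho_r=\infty$.

By Lemma 3.2, $S_j$ maximizes $f-qa$ among its subsets whenever $0\le q\le\rho_j$. At $q=\rho_j$, the team $S_{j+1}$ ties with $S_j$, so $\rho_{j+1}\ge\rho_j$. Hence, for $q\in[\rho_{j-1},\rho_j]$,
$$f(S_j)-qa(S_j)\ge\max\{0,\ f(S)-qa(S)\}\ge q(2\lambda-q).$$
The last inequality is clear for $q\ge2\lambda$. For $q<2\lambda$, it follows from $f(S)-qa(S)\ge f(S)(1-\frac q{2\lambda})\ge2\lambda(2\lambda-q)$.

Let $j$ be the first index with $a(S_j)\le\rho_j-\lambda$, and let $q=\max\{\rho_{j-1},a(S_j)+\lambda\}$. Then $q\in[\rho_{j-1},\rho_j]$. Each step removes at most $\sigma$ from $a$, so
$$q-\lambda-\sigma\le a(S_j)\le q-\lambda.$$
It follows that $f(S_j)\ge q(2\lambda-q)+q(q-\lambda-\sigma)=q(\lambda-\sigma)$. Also $f_i(S_j)\ge qa_i$ for all $i\in S_j$, so $\mathrm{pay}(S_j)\le a(S_j)/q\le1-\lambda/q$. The two bounds give the claim. ∎

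**Lemma 3.7** (Competing with $D$). *We have $(1-t)\ell\le(\Delta+4)U/(1-\varepsilon)$ and $\ell\le13\Delta\cdot\mathrm{OPT}$.*

*Proof.* Assume that $\ell>0$, and define $\lambda>0$ by $\ell=4\lambda^2+2\lambda a(D)$. Since $c_i=\alpha_im_i$, Cauchy–Schwarz and Lemma 3.5 give $a(D)^2\le t\Delta\ell$. Therefore
$$(1-t)\ell\le4\lambda^2+2\lambda a(D)-a(D)^2/\Delta\le(\Delta+4)\lambda^2.$$
Also $\ell\le4\lambda^2+2\lambda\sqrt{\Delta\ell}\le4\lambda^2+\ell/2+2\Delta\lambda^2$, so $\ell\le12\Delta\lambda^2$. Thus every $i\in D$ has $c_i\le\eta\Delta\ell\le\varepsilon^2\lambda^2/\Delta^2$.

Consider the growing run in which $j$ is the most expensive agent of $D$. Then $D\subseteq L$, and $\Delta a_i\le\varepsilon\lambda$ on $L$. As long as $f(S)<4\lambda^2$, we have $f(S\cup D)-f(S)>2\lambda a(D)$. By Lemma 3.2, the next step then has ratio at least $2\lambda$.

The first grown team with $f(S)\ge4\lambda^2$ therefore satisfies $f(S)\ge2\lambda a(S)$. Lemma 3.6 gives $U\ge(1-\varepsilon)\lambda^2$. Both claims follow, the second because $U\le\mathrm{OPT}$ and $\varepsilon\le1/14$. ∎

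### 3.3 A Team of Bounded Size

For $\tau>0$, let $T_\tau$ maximize $f(S)-\tau|S|$ over $S\subseteq T$.

**Lemma 3.8** (Size and marginals). *We have*
$$V-f(T_\tau)+\tau|T_\tau|\le\ell+\Delta\kappa\tau.\tag{2}$$
*Moreover, $f_i(T_\tau)\ge\max\{\tau,\ m_i-(\Delta-1)\tau\}$ for every $i\in T_\tau$.*

*Proof.* Apply Lemma 3.4 with $S=\emptyset$ and $K=T\setminus D$. The maximum in that lemma is at most $f(T_\tau)-\tau|T_\tau|+\tau|K|$, which gives (2).

Optimality of $T_\tau$ gives $f_i(T_\tau)\ge\tau$. For the other bound, apply Lemma 3.4 with $S=T_\tau-i$ and $K=\{i\}$. The maximum is then $f(T_\tau)$, so $m_i\le f_i(T_\tau)+(\Delta-1)\tau$. ∎

Passing from $T$ to $T_\tau$ makes agents with $m_i>\tau$ more expensive and agents with $m_i<\tau$ cheaper. We need a scale $\tau$ at which the net increase is small compared with $1-t$, which may itself be tiny. For a parameter $z\ge1$, define the following, with sums over $i\in T$:
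$$P(\tau)=\sum_{m_i>\tau}\alpha_i\frac{\tau}{m_i},\qquad\Lambda(\tau)=\sum_{m_i\le\tau}\alpha_i,\qquad E(\tau)=z^2P(\tau)-\tfrac12\Lambda(\tau/2).$$
Let $N(\tau)$ be the number of agents $i\in T$ with $m_i>\tau$.

**Lemma 3.9** (Payments across scales).

*(a) If $S\subseteq T$ and $f_i(S)\ge\max\{\tau,m_i-(z-1)\tau\}$ for all $i\in S$, then $\mathrm{pay}(S)\le t+E(\tau)$.*

*(b) Let $\tau_j=\tau_02^{-j}$ and $J\ge1$. Suppose that $E(\tau_j)>0$ for all $j<J$. Then*
$$P(\tau_J)\le\frac{2\tau_J}{\tau_0}(9z^2)^{N(\tau_J)},$$
*and, for every $1\le j\le J$,*
$$P(\tau_J)\le10z^2e^{-(J-j)/(10z^2)}P(\tau_j).$$

*Proof.* (a) Agent $i$ needs a share of at most $\alpha_i\psi(m_i/\tau)$, where $\psi(x)=x/\max\{1,x-z+1\}$. We have $\psi(x)=x$ for $x\le1$. For $x>1$ we have $\psi(x)\le1+z^2/x$, as one checks separately for $x\le z$ and $x>z$. Sum over all $i\in T$.

(b) Write $P_j=P(\tau_j)$. We always have $P_j\ge P_{j-1}/2$. For $1\le j\le J$, the assumption therefore gives
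$$\Lambda(\tau_j)\le2z^2P_{j-1}\le4z^2P_j.\tag{3}$$
Let $1\le j<J$. If no $m_i$ lies in $(\tau_{j+1},\tau_j]$, then $P_{j+1}=P_j/2$. Otherwise $P_{j+1}\le P_j/2+\Lambda(\tau_j)\le9z^2P_j/2$. The second case occurs at most $N(\tau_J)$ times, and $P_1\le1$. This proves the first bound.

For the second, let $Q_j=\sum_{l\ge j}P_l$. Summing a geometric series for each agent gives $Q_j\le2P_j+2\Lambda(\tau_j)$. By (3), $Q_j\le10z^2P_j$ for $1\le j\le J$. Hence
$$Q_{j+1}=Q_j-P_j\le\Big(1-\frac1{10z^2}\Big)Q_j.$$
Iterating and using $P_J\le Q_J$ finishes the proof. ∎

### 3.4 Putting It All Together

*Proof of Theorem 3.1.* Take $z=\Delta$, and set
$$\delta=\frac{\varepsilon}{2\Delta\kappa},\qquad N=\kappa+\frac{13\Delta^2}{\delta},\qquad R=\Big\lceil10\Delta^2\ln\frac{10\Delta^4(9\Delta^2)^N}{\varepsilon\delta}\Big\rceil,\qquad k=\Big\lceil\frac{13\Delta\,2^R}{\delta}+\Delta\kappa\Big\rceil.$$
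Since $R=\mathrm{poly}(\Delta)$, we have $k=2^{\mathrm{poly}(\Delta)}$, which gives the running time.

Let $\tau_0=2\delta V$, and let $j_0$ be the least $j\ge1$ with $\tau_j\le\mathrm{OPT}$. Then $\tau_{j_0}\ge\delta\cdot\mathrm{OPT}$. By Lemmas 3.5 and 3.7, $\sum_{i\in D}m_i\le13\Delta^2\,\mathrm{OPT}$, so $N(\tau_{j_0})\le N$.

We claim that $E(\tau_j)\le\varepsilon(1-t)$ for some $j\le j_0+R$. Suppose not. The first bound of Lemma 3.9(b) gives $P(\tau_{j_0})\le(1-t)(9\Delta^2)^N/\delta$. The second then gives $P(\tau_{j_0+R})\le\varepsilon(1-t)/\Delta^2$. Thus $E(\tau_{j_0+R})\le\varepsilon(1-t)$, a contradiction.

Let $\tau=\tau_j$ for such a $j$. Then $\tau\ge2^{-R}\delta\cdot\mathrm{OPT}$, so (2) gives $|T_\tau|\le\ell/\tau+\Delta\kappa\le k$. The algorithm therefore examines $T_\tau$. By Lemmas 3.8 and 3.9(a),
$$U\ge g(T_\tau)\ge(1-\varepsilon)(1-t)f(T_\tau).$$
Since $\Delta\kappa\tau\le\varepsilon V$, inequality (2) also gives $(1-\varepsilon)V\le f(T_\tau)+\ell$. Multiplying by $1-t$ and using Lemma 3.7,
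$$(1-\varepsilon)\,\mathrm{OPT}\le\frac{U}{1-\varepsilon}+\frac{(\Delta+4)U}{1-\varepsilon}.$$
Hence $\mathrm{OPT}\le(\Delta+5)U/(1-2\varepsilon)=(\Delta+6)U$. ∎

If every optimal share is at most $\eta$, the proof of Lemma 3.5 gives $D=T$. Growing and peeling alone then achieve ratio $\Delta+5$, in time $n^{\Delta+O(1)}$.

## 4 Lower Bounds

Each lower bound starts from a function $f_0$ and lowers it on a hidden family of sets. This raises the marginals of the teams just above that family.

Let $f_H\le f_0$ be reward functions indexed by a random set $H$, all with the same costs. In our constructions, the optimum $\mathrm{OPT}_H$ does not depend on $H$, by symmetry. Let $\mathrm{OPT}_0$ be the optimum under $f_0$. Call a team $S$ *affected* if $f_H$ differs from $f_0$ at $S$ or at some $S-i$. Demand oracles break ties by a fixed order. We freely rescale rewards and costs by a common factor.

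**Lemma 4.1.** *Suppose that each fixed team is affected with probability at most $\beta$. Then every randomized algorithm making $q$ value and demand queries has, for some $H$, expected utility at most $\mathrm{OPT}_0+(q+1)\beta\,\mathrm{OPT}_H$.*

*Proof.* Fix the random bits and run the algorithm on $f_0$. List the sets queried for value, the answers to demand queries, and the output. With probability at least $1-(q+1)\beta$, none of them is affected. Since $f_H\le f_0$, an unaffected answer to a demand query remains the answer under $f_H$. The run on $f_H$ is then identical, and its output has utility at most $\mathrm{OPT}_0$. Average over the random bits and $H$. ∎

### 4.1 The Factor $\Delta$ Is Necessary

**Theorem 4.2.** *Fix $\Delta\ge2$ and $\gamma<\Delta$. Every $\gamma$-approximation for rewards of bundle size at most $\Delta$ makes $2^{\Omega(n)}$ value and demand queries. This holds even if every change of demand involves at most $\Delta$ agents in total.*

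In particular, the bound applies to $\Delta$-substitutes.

*Proof.* Let $n\ge2\Delta$ be even, let $f_0(S)=|S|/n$, and let every c_i$ equal $\Delta/n^2$. Let $H$ be a uniformly random set of size $n/2$. Define $f_H(S)=(|S|-d(S))/n$, where
$$d(S)=\begin{cases}\Delta-|H\setminus S|&\text{if }S\subseteq H\text{ and }1\le|H\setminus S|<\Delta,\\0&\text{otherwise.}\end{cases}$$
Call $S$ *lowered* if $d(S)>0$. All lowered sets have value $(|H|-\Delta)/n$, so $f_H$ is monotone.

Every agent has marginal $\Delta/n$ in $H$, so $g(H)=1/4$. On the other hand, $\mathrm{OPT}_0\le\max_x(1-\Delta x)x=1/(4\Delta)$. An affected team differs from $H$ in at most $\Delta$ agents, so $\beta\le(n+1)^\Delta/\binom n{n/2}$. Lemma 4.1 gives the query bound.

It remains to bound the changes of demand. Suppose that $X,X'$ are the only maximizers of $f_H-p$, and that they differ in $r$ agents. Let $F=[X\cap X',X\cup X']$. Every other distribution on $F$ with the same marginals as the uniform distribution on $\{X,X'\}$ must have strictly larger expected $d$. We show that $r\le\Delta$.

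*Case 1: $X\cup X'\not\subseteq H$.* If $X\cap X'\not\subseteq H$, then $d=0$ on $F$, so $r=1$. Otherwise, take $j\in X'\setminus(X\cup H)$, exchanging the names if necessary. All sets in $F$ that contain $j$ have $d=0$. Comparing with the other antipodal pairs of $F$ shows that every set in $F$ that avoids $j$, except possibly $X$, is lowered. These sets take at least $r-1$ cardinalities, while lowered sets take only $\Delta-1$. So $r\le\Delta$.

*Case 2: $X\cup X'\subseteq H$.* Here $d$ depends only on cardinality. If $X,X'$ are incomparable and $r\ge3$, swapping one pair of agents gives another antipodal pair with the same values of $d$, which is impossible. So suppose that $X\subset X'$ and $r>\Delta$.

- If $X'\ne H$, take $x\in X'\setminus X$. Then $d(X'-x)\le d(X')$ and $d(X+x)=0$, which is impossible.
- If $X'=H$, take the uniform distribution on the sets in $F$ that miss exactly $\Delta$ agents of $H$. Mixing it with $X$ or with $X'$ gives the required marginals and has $d=0$, which is again impossible. ∎

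### 4.2 A Dichotomy for Demand Types

**Theorem 4.3.** *Let $\mathcal V$ be an anonymous demand type whose permitted bundle sizes are closed downward. If they are at most $\Delta$, rewards of type $\mathcal V$ admit a polynomial-time $(\Delta+6)$-approximation. If they are unbounded, no algorithm making polynomially many value and demand queries achieves a $2^{o(n)}$-approximation.*

*Proof.* The first claim is Theorem 3.1. In the second case, $\mathcal V$ contains every supermodular function, because the maximizers of a supermodular function are closed under union and intersection.

Let $f_0(S)=|S|(|S|+1)/2$, and let all costs be $1$. Every nonempty team has $\mathrm{pay}(S)=1$, so $\mathrm{OPT}_0=0$. Obtain $f_H$ by subtracting $1$ at a uniformly random set $H$ of size $\lfloor n/2\rfloor$. All second differences of $f_0$ equal $1$, so $f_H$ is supermodular, and it is monotone.

In any team $H+x$, the marginal of $x$ has increased, so $\mathrm{OPT}_H>0$. Lemma 4.1 applies with $\beta\le n/\binom n{\lfloor n/2\rfloor}=2^{-\Omega(n)}$. ∎

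### 4.3 The Degree Must Be Exponential

We construct $s\ge2$ *core* agents who take the whole reward, and whose total payment is very sensitive to the marginal of the last one.

Let $W_l=6^{1-l}$ for $l\le s$, and let $W_{s+1}=0$. For $S\subseteq[s]$, define $h(S)=1-W_{j+1}$, where $j$ is the largest index with $[j]\subseteq S$. Let $b_1=2$, and let $b_l=(3/2)^{l-2}$ for $l\ge2$. Put $Z=\sum_{l\le s}b_lW_l$, so $Z<3$. Agent $l$ has cost $b_lW_l^2/Z$.

**Lemma 4.4** (The core). *Under $h$, every nonempty team needs a total share of at least $1$. If the marginal of agent $s$ in the team $[s]$ is doubled, that team needs a total share of at most $1-b_sW_s/6$.*

*Proof.* A team that is not a prefix contains an agent with zero marginal. In the prefix $[j]$, agent $l$ has marginal $W_l-W_{j+1}$. So in $[s]$ the shares are $b_lW_l/Z$, and they sum to $1$. This also gives the second claim.

Now pass from $[s]$ to $[j]$, where $1\le j<s$. The shares of the first $j$ agents rise in total by at least
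$$\frac{W_{j+1}}Z\sum_{l\le j}b_l=\frac{2b_{j+1}W_{j+1}}Z.$$
The shares of the removed agents sum to at most $\frac43b_{j+1}W_{j+1}/Z$, which is less. ∎

**Theorem 4.5.** *Fix $\Delta\ge3$ and let $K=\lceil(6/5)^\Delta\rceil$. Every algorithm with ratio at most $(5/4)^\Delta/100$ on rewards of bundle size at most $\Delta$ makes $\Omega(n^K)$ value and demand queries.*

*Proof.* Take $s=\Delta-1$ core agents and $n$ *free* agents of cost zero. For a core set $C$ and a free set $Y$, let
$$f_0(C\cup Y)=h(C)+W_s\min\{|Y|,K\}.$$
Let $H$ be a uniformly random set of $K$ free agents. Obtain $f_H$ by subtracting $W_s$ at the single set $[s-1]\cup H$. Every agent in this set has marginal at least $W_s$ under $f_0$, so $f_H$ is monotone.

We check the bundle size. Suppose that $|X|\ge3$ and that $X$ contains two free agents. Under $f_0$, splitting off either one violates (1). The lowered set lies on the left side of (1) for at most one of these two splits, so $X$ is not a bundle of $f_H$. The bundle size is therefore at most $s+1=\Delta$.

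By Lemma 4.4, $\mathrm{OPT}_0\le KW_s$. In the team $[s]\cup H$, the marginal of agent $s$ is doubled, so $\mathrm{OPT}_H\ge b_sW_s/6$. Thus
$$\mathrm{OPT}_0/\mathrm{OPT}_H\le6K/b_s\le41\,(4/5)^\Delta.$$
Lemma 4.1 applies with $\beta\le(K+1)/\binom nK$, and gives $(q+1)\beta\ge59\,(4/5)^\Delta$. ∎

## 5 $\Delta$-XOS Rewards

Let $f$ be the maximum of reward functions of bundle size at most $\Delta$, which we call *clauses*. For each $S$, a *clause at $S$* is one that agrees with $f$ on $S$. The algorithm does not know the clauses.

**Theorem 5.1.** *With value and demand queries, $\Delta$-XOS rewards admit a $2^{\mathrm{poly}(\Delta)}$-approximation in time $n^{\mathrm{poly}(\Delta)}$. For fixed $\Delta\ge2$, every constant ratio below $(3/2)^\Delta/108$ requires $2^{\Omega(n)}$ queries.*

The algorithm follows Section 3, with a demand query in place of growing. The exponential loss arises because the marginal bound in Lemma 3.8 becomes weaker.

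### 5.1 The Upper Bound

Keep the notation of Section 3.2, and let $h$ be a clause at $T$. Then $h_i(T)\ge m_i$, so Lemma 3.5 gives a set $D$. With $\ell=f(D)$, we have $\sum_{i\in D}m_i\le\Delta\ell$.

**Lemma 5.2.** *In time $n^{\Delta+O(1)}$, one can find a team of utility at least $\ell/(192\Delta)$.*

*Proof.* Assume that $\ell>0$. Let $w$ be the largest value of $f(X)$ over $X\subseteq D$ with $|X|\le\Delta$. Lemma 3.2, applied to a clause at $D$ with all prices equal to $w$, gives $w\le\ell\le nw$. We try $\lambda^2=2^jf(X)/(24\Delta)$ for all $|X|\le\Delta$ and $0\le j\le\lceil\log_2n\rceil$. One of these values satisfies $\ell/(24\Delta)\le\lambda^2\le\ell/(12\Delta)$, and we analyze that one.

Since $a(D)^2\le\Delta\ell$, we have $\ell\ge4\lambda^2+2\lambda a(D)$. Since $c_i\le\eta\Delta\ell$ on $D$, the set $L=\{i:\Delta a_i\le\lambda/4\}$ contains $D$. A demand query with prices $2\lambda a_i$ on $L$, and price $2$ elsewhere, therefore returns $S\subseteq L$ with $f(S)\ge4\lambda^2+2\lambda a(S)$.

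While $a(S)>\lambda/2$, remove between $1$ and $\Delta$ agents without decreasing $f(S)/a(S)$. Such a removal exists. To see this, apply Lemma 3.2 to a clause at $S$ with prices $qa_i$, and let $q$ decrease to $f(S)/a(S)$.

Each step lowers $a(S)$ by at most $\lambda/4$. So at the end $a(S)\le\lambda/2$, and $f(S)\ge\max\{2\lambda a(S),\lambda^2/2\}$. In particular, $f(S)-\lambda a(S)\ge\lambda^2/4$.

Finally, delete agents with $f_i(S)<\lambda a_i$, one at a time. This only increases $f(S)-\lambda a(S)$. The remaining team has reward at least $\lambda^2/4$ and needs a share of at most $1/2$. Its utility is at least $\lambda^2/8\ge\ell/(192\Delta)$. ∎

*Proof of the upper bound in Theorem 5.1.* Let $z=\Delta\kappa+2$. Return the best of the team from Lemma 5.2 and all teams of at most $z$ agents.

Define $T_\tau$ using $f$, as before. Inequality (2) still holds, by Lemma 3.4 applied to $h\le f$. For $\tau\ge\ell$, it gives $|T_\tau|\le z$ and $f(T_\tau)\ge V-(z-1)\tau$. Since $f(T_\tau-i)\le f(T-i)$,
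$$f_i(T_\tau)\ge\max\{\tau,\ m_i-(z-1)\tau\}\quad\text{for all }i\in T_\tau.$$

Let $\tau_0=V/(2z)$. Suppose that some $\tau_j\ge\ell$ has $E(\tau_j)\le(1-t)/2$. Then Lemma 3.9(a) gives $g(T_{\tau_j})\ge\mathrm{OPT}/4$, and we are done. This always happens if $\ell=0$, because $P(\tau)\to0$ as $\tau\to0$.

Suppose there is no such $j$. If $\tau_1<\ell$, then $\mathrm{OPT}\le V<4z\ell$. Otherwise, let $J\ge1$ be the last index with $\tau_J\ge\ell$. Then $\tau_J<2\ell$ and $N(\tau_J)\le\kappa+\Delta$. By Lemma 3.9(b),
$$\frac{1-t}2<z^2P(\tau_J)\le8z^3(9z^2)^{\kappa+\Delta}\,\frac\ell V.$$
In both cases $\mathrm{OPT}\le2^{\mathrm{poly}(\Delta)}\ell$, and Lemma 5.2 finishes the proof. ∎

### 5.2 The Lower Bound

*Proof of the lower bound in Theorem 5.1.* Take the core function $h$ of Section 4.3 with $s=\Delta$, and add $n$ free agents, where $4$ divides $n$. Let
$$f_0(C\cup Y)=h(C)+4W_s\big(\mathbf 1[Y\ne\emptyset]+|Y|/n\big).$$
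Let $H$ be a uniformly random half of the free agents. Obtain $f_H$ by subtracting $4W_s\max\{0,|Y|-n/4\}/n$ whenever $C=[s-1]$ and $Y\subseteq H$. The amount subtracted is at most $W_s$.

To show that $f_H$ is $\Delta$-XOS, we give a clause at every set $C\cup Y$. If $Y=\emptyset$, use $h$. Otherwise, add to a core function the additive function
$$Y''\mapsto4W_s\big(\mathbf 1[y\in Y'']+|Y''\cap Y'|/n\big),$$
where $y\in Y$ and $Y'\subseteq Y$ are chosen as follows.

- If $C\ne[s-1]$, take $Y'=Y$ and any $y$. Use $h$ lowered by $W_s$ at $[s-1]$, which is still monotone.
- If $C=[s-1]$ and $Y\not\subseteq H$, take $Y'=Y$ and $y\notin H$, and use $h$.
- If $C=[s-1]$ and $Y\subseteq H$, take $|Y'|=\min\{|Y|,n/4\}$ and any $y$, and use $h$.

In each case, the clause equals $f_H$ at $C\cup Y$ and is at most $f_H$ everywhere. Free agents have constant marginals in it, so by (1) its bundle size is at most $s=\Delta$.

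By Lemma 4.4, $\mathrm{OPT}_0\le8W_s$. The marginal of agent $s$ is doubled in $[s]\cup H$, so $\mathrm{OPT}_H\ge b_sW_s/6$. The ratio between the two is at least $b_s/48=(3/2)^\Delta/108$.

A fixed team is affected only if its free part, possibly after one deletion, is a subset of $H$ with more than $n/4$ agents. Hence $\beta\le(n+1)2^{-n/4}$, and Lemma 4.1 completes the proof. ∎
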